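\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pair}[2]{\langle #1,\alpha_{#2}^\vee\rangle}

\begin{document}

\title[Irreducibility of Demazure characters]{On the irreducibility and unique factorization of Demazure characters of simply-laced type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Demazure character factors over the connected components of its support. We determine, for every simply-laced Kac--Moody algebra, the dominant weights $\lambda$ for which all Demazure characters with connected support of rank at least two are irreducible polynomials. They are the weights such that $\lambda+\rho$ has coprime labels at adjacent nodes. We also prove that products of Demazure characters factor uniquely, for a set of highest weights of density one. For these weights, this extends theorems of Dvornicich--Zannier and Rajan from Weyl characters to arbitrary Weyl group elements.
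\end{abstract}

\maketitle

\section{Introduction}
\label{section.introduction}

The Weyl character formula writes an irreducible character as a quotient of two sparse polynomials, and this gives good control over its factors. Demazure characters interpolate between a single monomial and a full Weyl character, and in general they have neither a sparse numerator nor Weyl group symmetry. We consider the problem of deciding when they are irreducible, and whether a product of them determines its factors.

Let $\mathfrak g$ be a simply-laced Kac--Moody algebra, so that its Dynkin diagram is a finite simple graph on a set $I$. Let $\lambda$ be a dominant integral weight and $\mu$ an element of its Weyl group orbit $W\lambda$. The \emph{Demazure module} $V_\mu$ is the subspace of the irreducible module $V(\lambda)$ generated, under the positive Borel subalgebra, by a nonzero vector of weight $\mu$. We write $\kappa_\mu$ for its character. The normalized character
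\[
  \chi_\mu:=e^{-\lambda}\kappa_\mu
\]
is a polynomial in the variables $x_i:=e^{-\alpha_i}$ with constant term $1$.

\begin{definition}
\label{definition.main}
Set $n_i:=\pair{\lambda}{i}+1$. The \emph{support} $\supp\mu$ is the set of $i\in I$ such that $\alpha_i$ occurs in $\lambda-\mu$. The weight $\mu$ is
\begin{enumerate}
\item \emph{connected} if $\supp\mu$ is nonempty and connected;
\item \emph{coprime} if $\gcd(n_i,n_j)=1$ for all adjacent $i,j\in\supp\mu$;
\item \emph{non-dividing} if there are no adjacent $i,j\in\supp\mu$ with $n_i>1$ and $n_i\mid n_j$.
\end{enumerate}
\end{definition}

Coprime weights are non-dividing. The polynomial $\chi_\mu$ is a product of normalized Demazure characters, one for each component of $\supp\mu$. If $\supp\mu=\{i\}$, then $\chi_\mu=[n_i](x_i)$, where $[n](x):=1+x+\dots+x^{n-1}$. Irreducibility is therefore a question about connected weights whose support has at least two nodes.

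\begin{theorem}
\label{theorem.main}
If $\mu$ is connected and coprime and $|\supp\mu|\ge2$, then $\chi_\mu$ is irreducible over $\CC$. Moreover, for a dominant weight $\lambda$ the following are equivalent:
\begin{enumerate}
\item $\chi_\mu$ is irreducible for every connected $\mu\in W\lambda$ with $|\supp\mu|\ge 2$;
\item $\gcd(n_i,n_j)=1$ for all adjacent $i,j\in I$.
\end{enumerate}
\end{theorem}

In type $A$ the $\kappa_\mu$ are the key polynomials. The theorem also applies to every multiple of a fundamental weight, where connectedness is automatic for $\mu\neq\lambda$. In types $A_n^{(1)}$ ($n\geq 2$), $D_n^{(1)}$ and $E_n^{(1)}$, these characters include specializations of nonsymmetric Macdonald polynomials~\cite{Sanderson,Ion} and graded characters of fusion products of Kirillov--Reshetikhin modules of a common level~\cite{FL}.

\begin{remark}
\label{remark.example}
It is not enough that the $n_i$ have no common divisor, although this suffices for Weyl characters. For $\lambda=(4,2,1,0)$ in type $A_3$ we have $(n_1,n_2,n_3)=(3,2,2)$, and the Schur polynomial is irreducible. The weight $\mu=(0,4,1,2)$ has full support, but with the Demazure operator $\pi_1$ recalled below,
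\[
  \kappa_\mu=\pi_1\bigl(z_1^4(z_2+z_3)(z_2+z_4)(z_3+z_4)\bigr)
\]
is divisible by $z_3+z_4$.
\end{remark}

Unique factorization holds under the weaker of the two hypotheses.

\begin{theorem}
\label{theorem.factorization}
Let $\mu_1,\dots,\mu_r$ and $\nu_1,\dots,\nu_s$ be connected non-dividing weights, in the orbits of possibly different dominant weights. If
\[
  \chi_{\mu_1}\cdots\chi_{\mu_r}=\chi_{\nu_1}\cdots\chi_{\nu_s},
\]
then $r=s$ and, after reordering, $\chi_{\mu_k}=\chi_{\nu_k}$ for all $k$.
\end{theorem}

In particular, suppose that $\mathfrak g$ is finite-dimensional and that all these weights have full support. Then $\bigotimes V_{\mu_k}\cong\bigotimes V_{\nu_k}$ forces the two lists of weights to agree up to order. Among the label vectors with $1\le n_i\le L$, the proportion excluded by Definition~\ref{definition.main}(3) is $O(L^{-1}\log L)$. We do not prove Theorem~\ref{theorem.factorization} for the excluded weights, and we do not find all the factors of $\chi_\mu$ when $\mu$ is not coprime.

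The closest earlier results concern Weyl characters. Dvornicich and Zannier~\cite{DZ} determined the irreducible factors of Schur polynomials, and Rajan~\cite{Rajan.2014} extended this to other finite-dimensional simple Lie algebras. Unique factorization of tensor products of irreducible modules is due to Rajan~\cite{Rajan.2004}, and to Venkatesh and Viswanath~\cite{VV} for Kac--Moody algebras. These results allow more highest weights than ours, but treat only the whole module $V(\lambda)$. We know of no earlier result of either kind for general Demazure characters. From these papers we use only the case of three variables of~\cite{DZ}.

Our method is to restrict a factorization to the faces of the Newton polytope, an approach that goes back to Ostrowski (see~\cite{Gao}). The fact that faces of Demazure characters are again Demazure characters is due to Besson, Jeralds and Kiers~\cite{BJK} in finite type. Detecting the largest factor of a product by a primitive root of unity, as we do for Theorem~\ref{theorem.factorization}, is a device used for rectangular Schur polynomials by Bandlow, Schilling and Thi\'ery~\cite[Section~5.1]{BST}.

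Section~\ref{section.review} reviews Demazure characters and describes their faces. Section~\ref{section.typeA} treats three families of type $A$. Theorem~\ref{theorem.main} is reduced to these families in Section~\ref{section.proof}, and Theorem~\ref{theorem.factorization} is proved in Section~\ref{section.factorization}.

\section{Review of Demazure characters}
\label{section.review}

In this section we fix notation and prove the Face Lemma~\ref{lemma.face}, on which the later sections rely.

\subsection{Demazure operators}
Let $Q$ be the root lattice and $Q^+$ the set of nonnegative integer combinations of the simple roots. For $J\subset I$, let $Q_J$ be the lattice spanned by the $\alpha_j$ with $j\in J$, and $W_J$ the corresponding parabolic subgroup. The minimal representatives of the cosets $uW_J$ form the set
\[
  W^J=\{u\in W\mid u\alpha_j>0\text{ for all }j\in J\}.
\]

The \emph{Demazure operator} $\pi_i$ is the linear map given by
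\begin{equation}
\label{equation.pi}
  \pi_ie^\nu=
  \begin{cases}
    e^\nu+e^{\nu-\alpha_i}+\dots+e^{s_i\nu}&\text{if }\pair{\nu}{i}\ge0,\\
    0&\text{if }\pair{\nu}{i}=-1,\\
    -\bigl(e^{\nu+\alpha_i}+\dots+e^{s_i\nu-\alpha_i}\bigr)&\text{if }\pair{\nu}{i}\le-2.
  \end{cases}
\end{equation}
Its values are $s_i$-invariant, and it commutes with multiplication by $s_i$-invariant elements. The Demazure character formula~\cite[Chapter~8]{Kumar} states that $\kappa_\lambda=e^\lambda$ and
\begin{equation}
\label{equation.demazure}
  \pi_i\kappa_\mu=
  \begin{cases}
    \kappa_{s_i\mu}&\text{if }\pair{\mu}{i}>0,\\
    \kappa_\mu&\text{otherwise.}
  \end{cases}
\end{equation}
Hence $\kappa_\mu=\pi_{i_\ell}\cdots\pi_{i_1}e^\lambda$ for a word in which every step is of the first kind. The set of letters of such a word is $\supp\mu$, and $\chi_\mu$ depends only on the word, the subdiagram $\supp\mu$, and the $n_i$ with $i\in\supp\mu$.

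The weights of $V_\mu$ lie in $(\lambda-Q^+)\cap(\mu+Q^+)$, and $\lambda$ and $\mu$ have multiplicity one. Thus $e^{\mu-\lambda}$ is the only term of $\chi_\mu$ of maximal total degree.

Call a node $i$ \emph{marked} if $n_i>1$.

\begin{remark}
\label{remark.support}
Let $\mu=\lambda-\sum c_j\alpha_j$ and $k\notin\supp\mu$. Then $\pair{\mu}{k}$ is $n_k-1$ plus the sum of the $c_j$ over the neighbors $j$ of $k$. So applying $\pi_k$ adds $k$ to the support exactly when $k$ is marked or adjacent to $\supp\mu$.
\end{remark}

\subsection{Faces}
The units of the Laurent polynomial ring $\CC[Q]$ are the nonzero scalar multiples of the $e^\gamma$; we call them monomials. Since $\chi_\mu$ has constant term $1$, it has the same factorization in $\CC[Q]$ as in $\CC[x_i\mid i\in I]$.

Let $P_\mu$ be the convex hull of the weights of $V_\mu$, and let $F$ be a face. Choose a linear form on $Q\otimes\mathbb R$ whose maximum on $P_\mu-\lambda$ is attained exactly on $F-\lambda$. For a divisor $g$ of $\chi_\mu$, let $g_F$ be the sum of the terms of $g$ on which this form is maximal. We call $e^\lambda(\chi_\mu)_F$ the \emph{polynomial of $F$}. The Newton polytope of a product is the Minkowski sum of the Newton polytopes of the factors. Therefore $g_F$ does not depend on the choice of the form, we have $(gh)_F=g_Fh_F$, and $g_{F'}=(g_F)_{F'}$ for every face $F'$ of $F$.

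Let $\xi_J$ be the linear form with $\xi_J(\alpha_i)=0$ for $i\in J$ and $\xi_J(\alpha_i)=1$ otherwise. For $u\in W^J$, let $\kappa_\mu[u,J]$ be the part of $\kappa_\mu$ supported on the weights $\nu$ with $u^{-1}\nu\in\lambda+Q_J$. Every weight $\nu$ of $V(\lambda)$ satisfies $u^{-1}\nu\in\lambda-Q^+$. So if $\kappa_\mu[u,J]$ is nonzero, it is the polynomial of the face defined by the form $\xi_J\circ u^{-1}$.

The following is a version of a result of~\cite{BJK}. We include a proof because we need it for Kac--Moody algebras.

\begin{lemma}[Face Lemma]
\label{lemma.face}
Let $J\subset I$ and $u\in W^J$.
\begin{enumerate}
\item Either $\kappa_\mu[u,J]=0$, or $\kappa_\mu[u,J]=u\kappa_\nu$ for some $\nu\in W_J\lambda$.
\item If $\kappa_\mu=\pi_{i_\ell}\cdots\pi_{i_1}e^\lambda$, then $\kappa_\mu[1,J]$ is obtained by deleting the operators $\pi_i$ with $i\notin J$.
\end{enumerate}
\end{lemma}

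\begin{proof}
Suppose first that $\mu=\lambda$ and $u^{-1}\lambda\in\lambda+Q_J$. The weight $u^{-1}\lambda$ pairs nonnegatively with $\alpha_j^\vee$ for $j\in J$, because $u\in W^J$. It does so for $j\notin J$ because $\lambda-u^{-1}\lambda\in Q_J\cap Q^+$. It is thus dominant and equal to $\lambda$, so that $\kappa_\lambda[u,J]=u\kappa_\lambda$.

Now assume (1) for $\kappa_\mu$ and all $u\in W^J$. We prove it for $\pi_i\kappa_\mu$ by considering the root $\beta:=u^{-1}\alpha_i$.

Case 1: $\xi_J(\beta)=0$. Then $\beta\in Q_J$. The $u\alpha_j$ with $j\in J$ are positive and $u\beta$ has height one, so $\beta=\alpha_j$ for some $j\in J$. Therefore
\[
  (\pi_i\kappa_\mu)[u,J]=\pi_i(\kappa_\mu[u,J])\qquad\text{and}\qquad \pi_iu=u\pi_j,
\]
and~\eqref{equation.demazure} gives the claim.

Case 2: $\xi_J(\beta)>0$. The function $\varphi(\nu):=\xi_J(u^{-1}\nu-\lambda)$ is at most $0$ on the weights of $V(\lambda)$, and it increases strictly when $\alpha_i$ is added. Let $\nu$ be a weight of $V_\mu$. If $\pair{\nu}{i}\ge0$, all terms of $\pi_ie^\nu$ other than $e^\nu$ have $\varphi<0$. If $\pair{\nu}{i}<0$, then $e^\nu$ and all terms of $\pi_ie^\nu$ have $\varphi<\varphi(s_i\nu)\le0$. Hence $(\pi_i\kappa_\mu)[u,J]=\kappa_\mu[u,J]$.

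Case 3: $\xi_J(\beta)<0$. Then $s_iu$ lies in $W^J$ and falls under Case 2. Since $\pi_i\kappa_\mu$ is $s_i$-invariant, $(\pi_i\kappa_\mu)[u,J]=s_i(\kappa_\mu[s_iu,J])$, which has the required form.

This proves (1). For $u=1$, Case 1 occurs when $i\in J$ and Case 2 when $i\notin J$, which proves (2).
\end{proof}

\subsection{Standard edges}
Let $U_\mu$ be the set of $u\in W$ such that $u\lambda$ is a weight of $V_\mu$. If $u<us_i$ and $us_i\in U_\mu$, then $u\in U_\mu$ by the Face Lemma for $J=\{i\}$. If in addition $i$ is marked, then
\[
  E(u,i):=[u\lambda,us_i\lambda]
\]
is an edge of $P_\mu$ with polynomial $e^{u\lambda}[n_i](e^{-u\alpha_i})$. We call it a \emph{standard edge} of type $i$. By Lemma~\ref{lemma.face}(2), $E(1,i)$ is a standard edge for every marked $i\in\supp\mu$.

\begin{remark}
\label{remark.path}
Write $\mu=w\lambda$, and let $1=u_0,u_1,\dots,u_\ell=w$ be the prefixes of a reduced word for $w$. All of them lie in $U_\mu$, and consecutive points $u_k\lambda$ are either equal or joined by a standard edge. So $\lambda$ and $\mu$ are joined by a path of standard edges, and each step subtracts a positive multiple of a positive root.
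\end{remark}

\section{Three families of type $A$}
\label{section.typeA}

In this section we factor the connected Demazure characters of type $A_2$, and those of type $A_r$ in which exactly the two end nodes are marked.

\subsection{Trapezoids}
Let $i,j$ be adjacent, with $a=n_i-1\ge1$ and $b=n_j-1\ge0$. With $x=x_i$ and $y=x_j$, formula~\eqref{equation.pi} gives
\begin{equation}
\label{equation.trapezoid}
  \chi_{s_js_i\lambda}=\sum_{k=0}^a x^k\,[b+k+1](y).
\end{equation}

\begin{lemma}[Trapezoid Lemma]
\label{lemma.trapezoid}
The polynomial~\eqref{equation.trapezoid} is irreducible over $\CC$.
\end{lemma}

\begin{proof}
Suppose it equals $gh$, where $g$ and $h$ have constant term $1$. Their coefficients are algebraic. For any nonarchimedean absolute value, the Gauss norms of $g$ and $h$ are at least $1$ and have product $1$. So the coefficients are algebraic integers.

Put $N=a+b+1$. View $g$ and $h$ as polynomials in $x$, with leading coefficients $g_0,h_0$ and next coefficients $g_1,h_1$. Then
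\[
  g_0h_0=[N](y)\qquad\text{and}\qquad g_0h_1+g_1h_0=[N-1](y).
\]
Let $\zeta$ be a root of $g_0$ and $\zeta'$ a root of $h_0$. We have $g_1(\zeta)h_0(\zeta)=-\zeta^{N-1}$, so $h_0(\zeta)$ is a unit. It is divisible by $\zeta-\zeta'$, which is therefore a unit as well. Hence the order of $\zeta/\zeta'$ is not a prime power.

On the other hand, join two nontrivial $N$-th roots of unity when their quotient has prime power order. The resulting graph is connected. To see this, write the group of $N$-th roots of unity as the product of its Sylow subgroups, so that an edge changes one coordinate. Any nontrivial element can be moved to one with all coordinates nontrivial, and any two of those are connected.

It follows that one of $g_0,h_0$, say $g_0$, is constant. Then $h$ has degree $a+b$ in $y$, so $g$ is a polynomial in $x$ alone. It divides the coefficient of $y^{a+b}$ in~\eqref{equation.trapezoid}, which is $x^a$. Thus $g=1$.
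\end{proof}

\subsection{Hexagons}
Up to exchanging $i$ and $j$, the only other weight with support $\{i,j\}$ is $s_is_js_i\lambda$ with both nodes marked. Its character is a Schur polynomial in three variables.

\begin{theorem}[Dvornicich--Zannier~\cite{DZ}]
\label{theorem.DZ}
Let $i,j$ be adjacent marked nodes and $d=\gcd(n_i,n_j)$. Then
\[
  \chi_{s_is_js_i\lambda}=[d](x_i)\,[d](x_j)\,[d](x_ix_j)\cdot C,
\]
where $C=1$ if $n_i=n_j$, and $C$ is irreducible over $\CC$ otherwise.
\end{theorem}

\subsection{Bridges}
\begin{lemma}[Bridge Lemma]
\label{lemma.bridge}
Suppose that $\supp\mu$ is a diagram of type $A_r$ with $r\ge3$, whose marked nodes are exactly its two ends. Then $\chi_\mu$ is irreducible over $\CC$.
\end{lemma}

\begin{proof}
Let $n=r+1$. We work in $\CC[z_1^{\pm1},\dots,z_n^{\pm1}]$ with $x_i=z_{i+1}/z_i$, and take $e^\lambda=z_1^az_n^{-b}$ with $a,b\ge1$. Then $e^\mu=z_k^az_l^{-b}$, and full support means $l<k$. For a set $X$ of indices, let $H_p(X)$ and $\bar H_p(X)$ be the complete symmetric polynomials of degree $p$ in the $z_i$ and in the $z_i^{-1}$ with $i\in X$; they are zero for $p<0$. Put $X=\{1,\dots,k\}$ and $Y=\{l,\dots,n\}$. We claim that
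\begin{equation}
\label{equation.bridge}
  f:=\kappa_\mu=H_a(X)\bar H_b(Y)-H_{a-1}(X)\bar H_{b-1}(Y).
\end{equation}
Applying $\pi_1,\dots,\pi_{l-1}$ and $\pi_{n-1},\dots,\pi_{l+1}$ to $e^\lambda$ gives
\[
  H_a(\{1,\dots,l\})\,\bar H_b(\{l+1,\dots,n\}).
\]
In the two variables $z_l,z_{l+1}$ we have $\pi_l(z_l^pz_{l+1}^{-q})=H_p\bar H_q-H_{p-1}\bar H_{q-1}$, which yields~\eqref{equation.bridge} for $k=l+1$. Each of $\pi_{l+1},\dots,\pi_{k-1}$ then adds one element to $X$. This proves the claim, also for $n=3$.

The \emph{$z_m$-width} of a Laurent polynomial is the difference between the largest and smallest exponents of $z_m$. It is additive on products. For $m\in X\cap Y$, set $A=H_a(X\setminus m)$ and $B=\bar H_b(Y\setminus m)$. Expanding~\eqref{equation.bridge} in $z_m$ gives
\begin{equation}
\label{equation.expansion}
  f=B\sum_{p=1}^a H_{a-p}(X\setminus m)\,z_m^p\;+\;AB\;+\;A\sum_{q=1}^b\bar H_{b-q}(Y\setminus m)\,z_m^{-q}.
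\end{equation}
So $f$ has $z_m$-width $a+b$, leading coefficient $B$ and trailing coefficient $A$.

Case 1: $k=l+1$. Keep $z_l$, $z_k$ and one further variable. Among the others, set $z_i=0$ for $i<l$ and $z_i^{-1}=0$ for $i>k$. This selects a face of $f$. Its polynomial is~\eqref{equation.bridge} for $n=3$ and $k=l+1$, which is a trapezoid character of $z_k$-width $a+b$. By Lemma~\ref{lemma.trapezoid}, in any factorization $f=gh$ one factor, say $g$, has $z_k$-width zero. Then $g$ divides both $A$ and $B$ for $m=k$. These have only the variable $z_l$ in common, and $g$ is homogeneous. Hence $g$ is a monomial.

Case 2: $k\ge l+2$. Fix $m\in X\cap Y$. For $p\geq1$, the polynomial $H_p$ in three variables is irreducible by Lemma~\ref{lemma.trapezoid} with $b=0$. Being homogeneous, it is then irreducible in more variables too. In two variables it is squarefree. In all these cases it is coprime to $H_{p-1}$.

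The sets $X\setminus m$ and $Y\setminus m$ have at least two elements, and one has at least three since $n\ge4$. Therefore $A$ and $B$ are coprime. Otherwise they would be associated irreducible polynomials in at least three variables, whereas their Newton polytopes are a positive and a negative multiple of a simplex of dimension at least two.

We now use Eisenstein's argument. Let $\mathfrak p$ be a prime factor of $B$. By~\eqref{equation.expansion}, it divides the top $a+1$ coefficients of $f$ in $z_m$, and not the next one. Since $B$ is squarefree, exactly one irreducible factor of $f$ has leading coefficient divisible by $\mathfrak p$. Reduction modulo $\mathfrak p$ lowers the top exponent of this factor by $a+1$, so its $z_m$-width is at least $a+1$. Likewise each prime factor of $A$ divides the trailing coefficient of an irreducible factor of $z_m$-width at least $b+1$. As $f$ has width $a+b$, all these factors are the same. Call this factor $h_m$. Up to monomials, its leading and trailing coefficients are $B$ and $A$.

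Let $m'\ne m$ also lie in $X\cap Y$. The $z_{m'}$-width of $h_m$ is at least $\max(a,b)$, because of its coefficients $A$ and $B$. That of $h_{m'}$ is at least $\max(a,b)+1$. Hence $h_m$ and $h_{m'}$ are the same factor $h$.

Put $g=f/h$. For each $m\in X\cap Y$, the parts $T_m$ and $S_m$ of $g$ of highest and lowest degree in $z_m$ are monomials. For $m\neq m'$, the face of $f$ on which the exponent of $z_m$ is largest and the face on which that of $z_{m'}$ is smallest share the vertex $z_m^az_{m'}^{-b}$. So $T_m=S_{m'}$. With three distinct indices in $X\cap Y$ we get $T_m=S_{m'}=T_{m''}=S_m$, and $g$ is a monomial.
\end{proof}

\section{Proof of Theorem~\ref{theorem.main}}
\label{section.proof}

Throughout this section $\mu$ is connected and non-dividing, and $|\supp\mu|\ge2$. Passing to the subdiagram does not change $\chi_\mu$, so we assume $I=\supp\mu$.

\subsection{Outline of the proof}
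The polynomial of a standard edge $E$ of type $i$ is, up to a monomial, $[n_i]$ in one variable. Its roots are simple, so each of them is a root of $g_E$ for exactly one irreducible factor $g$ of $\chi_\mu$.

\begin{definition}
\label{definition.owns}
Let $g$ be an irreducible factor of $\chi_\mu$ and $E$ a standard edge of type $i$. If $\mu$ is coprime, $g$ \emph{owns} $E$ when $g_E$ vanishes at all roots of $[n_i]$. If $\mu$ is not coprime, $g$ \emph{owns} $E$ when $g_E$ vanishes at all primitive $n_i$-th roots of unity.
\end{definition}

An edge has at most one owner. Both theorems follow from the next statement.

\begin{proposition}
\label{proposition.owner}
One irreducible factor of $\chi_\mu$ owns all standard edges.
\end{proposition}

Each face of one of the shapes of Section~\ref{section.typeA} forces its standard edges to have a common owner. We use such faces first to connect the edges at $\lambda$ with each other, and then to move every other standard edge to $\lambda$.

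\begin{lemma}
\label{lemma.common}
Let $F$ be a face with polynomial $u\kappa_\nu$, where $\nu\in W\lambda$. Suppose that $\supp\nu$ is either a pair of adjacent nodes or a diagram as in Lemma~\ref{lemma.bridge}. Then one irreducible factor of $\chi_\mu$ owns all standard edges contained in $F$.
\end{lemma}

\begin{proof}
If $\chi_\nu$ is irreducible, then $u\chi_\nu$ divides $g_F$ for some irreducible factor $g$ of $\chi_\mu$, and this $g$ has the required property.

By Lemmas~\ref{lemma.trapezoid} and~\ref{lemma.bridge}, the only other possibility is a hexagon as in Theorem~\ref{theorem.DZ} with $d>1$. Then $\mu$ is not coprime. Since $\mu$ is non-dividing, $d<n_i,n_j$ and $C$ is irreducible. Choose $g$ such that $uC$ divides $g_F$. The edges of $F$ have polynomial $[n_i]$ or $[n_j]$, and the three factors $[d]$ contribute only $d$-th roots of unity to them. So all primitive roots belong to $g$.
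\end{proof}

\subsection{Edges at the highest weight}
\begin{lemma}
\label{lemma.top}
The edges $E(1,i)$, for $i$ marked, have a common owner.
\end{lemma}

\begin{proof}
Write $\kappa_\mu=\pi_{i_\ell}\cdots\pi_{i_1}e^\lambda$ with every step of the first kind in~\eqref{equation.demazure}. For $k\in I$, let $t(k)$ be the least $p$ with $i_p=k$. By Remark~\ref{remark.support}, every unmarked node has a neighbor with a smaller value of $t$. Choose one such neighbor and call it the parent.

Suppose there is only one marked node. It is $i_1$, and $i_2$ is adjacent to it. By Lemma~\ref{lemma.face}(2), the face with polynomial $\kappa_\mu[1,\{i_1,i_2\}]$ satisfies the hypothesis of Lemma~\ref{lemma.common}. It contains $E(1,i_1)$, so we are done.

Otherwise it suffices to show that, for any partition of the marked nodes into two nonempty parts, there are $i$ and $i'$ in different parts such that $E(1,i)$ and $E(1,i')$ have a common owner. Following parents leads from every node to a marked node, and this extends the partition to $I$. Since $I$ is connected, some two adjacent nodes lie in different parts. Joining their chains of parents gives a path with the following properties:
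\begin{enumerate}
\item its ends are marked and lie in different parts;
\item its interior nodes are unmarked;
\item the values of $t$ along it form a unimodal sequence.
\end{enumerate}
Let $J$ be a shortest path with these properties, with ends $i$ and $i'$. A subsequence of a unimodal sequence is unimodal, so $J$ has no chords and is a subdiagram of type $A$.

By (3), every interior node of $J$ has a neighbor in $J$ with a smaller value of $t$. By Lemma~\ref{lemma.face}(2), Remark~\ref{remark.support} and induction on $t$, we get $\kappa_\mu[1,J]=\kappa_\nu$ with $\supp\nu=J$. This face contains $E(1,i)$ and $E(1,i')$, and Lemma~\ref{lemma.common} applies.
\end{proof}

\subsection{The remaining standard edges}
\begin{proof}[Proof of Proposition~\ref{proposition.owner}]
Let $g$ be the common owner in Lemma~\ref{lemma.top}. We show that $g$ owns $E(u,i)$ by induction on the length of $u$.

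Let $u\ne1$ and choose $j$ with $us_j<u$. Then $j\ne i$. Put $J=\{i,j\}$ and write $u=vz$ with $v\in W^J$ and $z\in W_J$, so that $z\ne1$ and $z<zs_i$. By the Face Lemma, $E(u,i)$ lies in a face $F$ with polynomial $v\kappa_\nu$, where $\nu\in W_J\lambda$ and $zs_i\lambda$ is a weight of $V_\nu$.

Case 1: $i$ and $j$ are not adjacent. Then $z=s_j$. If $j$ is unmarked, $E(u,i)=E(v,i)$. If $j$ is marked, the polynomial of $F$ is
\[
  e^{v\lambda}\,[n_i](e^{-v\alpha_i})\,[n_j](e^{-v\alpha_j}).
\]
Up to a monomial, $g_F$ is then a product of a polynomial in $e^{-v\alpha_i}$ and a polynomial in $e^{-v\alpha_j}$. So $g$ has the same roots on the opposite edges $E(v,i)$ and $E(u,i)$.

Case 2: $i$ and $j$ are adjacent. Then $zs_i$ is $s_js_i$ or $s_is_js_i$. Since $i$ is marked, both $\alpha_i$ and $\alpha_j$ occur in $\lambda-zs_i\lambda$, and so $\supp\nu=J$. Hence $F$ also contains the standard edge $E(v,i)$. By Lemma~\ref{lemma.common}, the two edges have a common owner.

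In both cases $g$ owns $E(v,i)$ by induction, and therefore it owns $E(u,i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.main}]
Let $\mu$ be coprime, and write $\chi_\mu=gh$ in the polynomial ring, with $g$ as in Proposition~\ref{proposition.owner}. Then $h_E$ is a monomial for every standard edge $E$. By Remark~\ref{remark.path}, $h_{\{\lambda\}}=h_{\{\mu\}}$. The first of these is the constant term of $h$, and the second is its part of maximal total degree. So $h$ is constant and $\chi_\mu$ is irreducible.

In particular, condition (2) of the theorem implies condition (1). Conversely, suppose that $\gcd(n_i,n_j)>1$ for some adjacent $i,j$. Then both nodes are marked, and $\chi_{s_is_js_i\lambda}$ is reducible by Theorem~\ref{theorem.DZ}.
\end{proof}

\section{Unique factorization into Demazure characters}
\label{section.factorization}

Define the \emph{size} of $\mu$ to be the triple
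\[
  \sigma(\mu):=\Bigl(|\supp\mu|,\ \sum_{i\in\supp\mu}n_i,\ \deg\chi_\mu\Bigr),
\]
and order sizes lexicographically. We show that $\chi_\mu$ has a factor which divides no other normalized Demazure character of at most the same size.

\begin{proposition}
\label{proposition.primitive}
Let $\mu$ be connected and non-dividing. Then $\chi_\mu$ has an irreducible factor $g$ with the following property. If $g$ divides $\chi_{\mu'}$, where $\mu'\in W\lambda'$ for some dominant $\lambda'$, then either $\sigma(\mu')>\sigma(\mu)$ or $\chi_{\mu'}=\chi_\mu$.
\end{proposition}

\begin{proof}
If $\supp\mu=\{i\}$, take $g=x_i-\zeta$ for a primitive $n_i$-th root of unity $\zeta$. Otherwise take $g$ from Proposition~\ref{proposition.owner}. In both cases $g_E$ vanishes at a primitive $n_i$-th root of unity for every standard edge $E$ of type $i$, where we work in the subdiagram $\supp\mu$. Suppose that $g$ divides $\chi_{\mu'}$ and that $\sigma(\mu')\le\sigma(\mu)$.

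Follow the path of Remark~\ref{remark.path}. Since $g_E$ is never a monomial, each edge changes the exponent of the corresponding vertex of $g$ by a positive multiple of the same negative root. So the top term of $g$ involves every $x_i$ with $i\in\supp\mu$. Hence $\supp\mu\subset\supp\mu'$, and the two supports are equal by the assumption on sizes. We may take both to be $I$.

Let $n_i'$ be the labels attached to $\lambda'$. Setting $x_j=0$ for all $j\ne i$ turns $\chi_{\mu'}$ into $[n_i'](x_i)$. If $n_i>1$, it turns $g$ into a polynomial that vanishes at a primitive $n_i$-th root of unity. Thus $n_i\mid n_i'$ for all $i$, and the assumption on sizes gives $n_i=n_i'$. We may therefore take $\lambda'=\lambda$.

Let $u_0,\dots,u_\ell$ be as in Remark~\ref{remark.path}. We show by induction on $k$ that $u_k\in U_{\mu'}$. This holds for $k=0$. Let $u_k=u_{k-1}s_i$ with $u_{k-1}\in U_{\mu'}$. If $i$ is unmarked, then $u_k\lambda=u_{k-1}\lambda$. Suppose that $i$ is marked and $u_k\notin U_{\mu'}$. By the Face Lemma, the form $\xi_{\{i\}}\circ u_{k-1}^{-1}$ then selects a single term of $\chi_{\mu'}$. It selects from the divisor $g$ the polynomial $g_{E(u_{k-1},i)}$, which is not a monomial. This is a contradiction.

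Hence $\mu$ is a weight of $V_{\mu'}$, so $\mu\in\mu'+Q^+$. As $\deg\chi_{\mu'}\le\deg\chi_\mu$, we conclude that $\mu'=\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem.factorization}]
Cancel the characters common to the two sides, and suppose that some remain. Choose a remaining weight of maximal size, say $\mu_1$, and let $g$ be its factor from Proposition~\ref{proposition.primitive}. Then $g$ divides some remaining $\chi_{\nu_k}$. By maximality $\chi_{\nu_k}=\chi_{\mu_1}$, contrary to the cancellation.
\end{proof}

\begin{thebibliography}{BST10}

\bibitem[BST10]{BST}
J.~Bandlow, A.~Schilling, and N.~M. Thi\'ery,
\emph{On the uniqueness of promotion operators on tensor products of type $A$ crystals},
J. Algebraic Combin. \textbf{31} (2010).

\bibitem[BJK24]{BJK}
M.~Besson, S.~Jeralds, and J.~Kiers,
\emph{Weight polytopes and saturation of Demazure characters},
Math. Ann. \textbf{388} (2024).

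\bibitem[DZ09]{DZ}
R.~Dvornicich and U.~Zannier,
\emph{Newton functions generating symmetric fields and irreducibility of Schur polynomials},
Adv. Math. \textbf{222} (2009).

\bibitem[FL07]{FL}
G.~Fourier and P.~Littelmann,
\emph{Weyl modules, Demazure modules, KR-modules, crystals, fusion products and limit constructions},
Adv. Math. \textbf{211} (2007).

\bibitem[Gao01]{Gao}
S.~Gao,
\emph{Absolute irreducibility of polynomials via Newton polytopes},
J. Algebra \textbf{237} (2001).

\bibitem[Ion03]{Ion}
B.~Ion,
\emph{Nonsymmetric Macdonald polynomials and Demazure characters},
Duke Math. J. \textbf{116} (2003).

\bibitem[Kum02]{Kumar}
S.~Kumar,
\emph{Kac--Moody groups, their flag varieties and representation theory},
Progress in Mathematics 204, Birkh\"auser, 2002.

\bibitem[Raj04]{Rajan.2004}
C.~S. Rajan,
\emph{Unique decomposition of tensor products of irreducible representations of simple algebraic groups},
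Ann. of Math. \textbf{160} (2004).

\bibitem[Raj14]{Rajan.2014}
C.~S. Rajan,
\emph{On the irreducibility of irreducible characters of simple Lie algebras},
Trans. Amer. Math. Soc. \textbf{366} (2014).

\bibitem[San00]{Sanderson}
Y.~B. Sanderson,
\emph{On the connection between Macdonald polynomials and Demazure characters},
J. Algebraic Combin. \textbf{11} (2000).

\bibitem[VV12]{VV}
R.~Venkatesh and S.~Viswanath,
\emph{Unique factorization of tensor products for Kac--Moody algebras},
Adv. Math. \textbf{231} (2012).

\end{thebibliography}

\end{document}
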